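\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\la{\lambda}\def\ka{\kappa}\def\ep{\varepsilon}
\def\R{\mathbb{R}}\def\PP{\mathcal{P}}\def\OO{\mathcal{O}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title{Heavenly and Hirota systems in all dimensions and jets of twisted self-dual metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026 Panasyuk and Szereszewski reduced 5D analogues of the general, I and II heavenly equations by a homothety to 4D systems of Hirota type. They used these systems to ``twist'' self-dual vacuum Einstein metrics.

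We extend their reduction theorems to every dimension and every confluence of the spectral values, and prove an exact converse. We classify the homotheties near generic points and show that the rank of a Hankel matrix decides which Veronese webs a given Hirota system describes. We then prove that twisting in higher dimensions produces every finite jet of every self-dual vacuum Einstein metric of neutral signature. No fixed dimension produces all jets of the underlying Gindikin structures.
\end{abstract}

\tableofcontents

\section*{Introduction}

Self-dual vacuum Einstein (SDVE) metrics are described locally by the heavenly equations of Pleba\'nski \cite{Pl}. Gindikin \cite{G82} encoded such a metric in a closed simple 2-form $\be^\la$ that is quadratic in a parameter. A Veronese web is encoded in an integrable 1-form $\al^\la$ that is polynomial in the parameter, and Zakharevich \cite{Z} related these webs to the dispersionless Hirota equation. The two subjects meet in 4D, where solutions of the Hirota system solve the general heavenly equation \cite{KS,KSS}.

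Panasyuk and Szereszewski \cite{PS} explained this by a symmetry reduction. Their main results, Theorems 4.1, 4.2 and 4.5, concern three 5D systems that define Gindikin structures. In each case a homogeneous solution has a homothety, and the quotient is governed by a 4D system of Hirota type. A converse is considered there only for the general heavenly system, and nondegeneracy is treated as a generic assumption.

This paper has three aims.
\begin{enumerate}
\item[(1)] We replace the three theorems by one, valid in any dimension and for any choice of spectral values and multiplicities. It includes necessary and sufficient conditions for a structure, with or without a homothety, to take the prescribed form (Theorem \ref{main}).
\item[(2)] We determine which structures have homotheties and which webs occur as quotients (Theorem \ref{class} and Corollary \ref{uniq}). Already in 5D this shows that the I and II Hirota systems of \cite{PS} describe the same webs. It also shows that the uniqueness theorem of \cite{PS} needs an extra hypothesis.
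\item[(3)] We show what the higher dimensions add in 4D. Twists of the rational interpolation webs realize all finite jets of 4D Gindikin structures, and hence of SDVE metrics. Twists of webs of bounded dimension, in particular those of \cite{PS}, miss some jets of Gindikin structures (Theorem \ref{jets}).
\end{enumerate}

The method for (1) is to view the Taylor coefficients of Darboux coordinates of $\be^\la$ as a Lagrangian embedding. The key functions of the various formalisms are generating functions of such embeddings, and a homothety makes the embedding conic. Section \ref{s1} fixes the terminology, and Sections \ref{s2}--\ref{s4} treat the three aims in turn. Section \ref{s5} lists what remains open. The Appendix contains a lemma on vector bundles.

Several special cases and ideas are known. Even-dimensional heavenly hierarchies, and their derivation from expansions of twistor functions, are in \cite{T,DM00}. For the multidimensional general heavenly system see \cite{B,KS}. Eigenfunctions are used as coordinates in \cite{KSS}, and confluent heavenly and Hirota equations appear in \cite{KP,K,PS22}. The relation between 4D metrics with a triholomorphic homothety and 3D Veronese webs follows from \cite{GT,DK}. Hidden symmetries were defined in \cite{DM03}, where the triholomorphic Killing case is solved. Cutting a family of rational curves down by incidence conditions, as we do in Section \ref{s4}, is an idea of Gindikin \cite{G84}; compare the blow-ups in \cite{DM00}. The rational interpolation webs are due to Panasyuk \cite{P}.

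\section{Regular structures, their homotheties, and Veronese webs}\label{s1}

All objects are real and smooth, and all statements are local. The operator $d$ does not act on $\la$. We write $\PP_r=H^0(\OO(r))$ for the polynomials in $\la$ of degree at most $r$, with $\PP_r=0$ for $r<0$. A drop in degree counts as a zero at $\infty$.

\begin{defi}
A \emph{regular structure} on $M^N$ is a 2-form $\be^\la=\sum_{j=0}^{N-2}\la^j\be_j$ such that $d\be^\la\equiv0$, $\be^\la\wedge\be^\la\equiv0$, and $\bigcap_j\ker\be_j=0$ at every point.
\end{defi}

Fix $x\in M$. The planes defined by $\be^\la_x$ extend to a rank two subbundle of the trivial bundle over $\mathbb P^1$ with fibre $T^*_xM$. By Grothendieck's splitting theorem, $\be^\la_x=c(\la)\ga^\la\wedge\de^\la$, where $\ga,\de,c$ have degrees $a,b,N-2-a-b\ge0$. The $a+b+2$ coefficients of $\ga$ and $\de$ must span $T_x^*M$. Hence they form a basis and $c$ is constant. We may therefore write
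\begin{equation}\label{split}
\be_x^\la=\ga^\la\wedge\de^\la,\qquad T_xM\cong\PP_a\oplus\PP_b=H^0(E),\qquad E=\OO(a)\oplus\OO(b),
\end{equation}
where $a\ge b\ge0$, $a+b=N-2$, and the isomorphism is $v\mapsto(\ga^\la(v),\de^\la(v))$. The polynomial covectors $\eta^\la$ of degree at most $r$ with $\eta^\la\wedge\be_x^\la\equiv0$ form the space
\begin{equation}\label{div}
\PP_{r-a}\,\ga^\la\oplus\PP_{r-b}\,\de^\la .
\end{equation}
We call $b=b(x)$ the \emph{index}. A \emph{Gindikin structure} is a regular structure of the maximal index $\lfloor N/2\rfloor-1$; this is the normal form given after Definition 3.1 of \cite{PS}. A 4D Gindikin structure defines the SDVE metric $\ga_0\odot\de_1-\ga_1\odot\de_0$, and locally every SDVE metric of neutral signature arises in this way \cite{G82}.

\begin{defi}
A \emph{homothety} of $\be^\la$ is a vector field $K$ with $\mathcal L_K\be^\la=\be^\la$. We put $\hat\al^\la:=K\ip\be^\la$. The homothety is \emph{nondegenerate} at points where the $N-1$ coefficients of $\hat\al^\la$ are linearly independent.
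\end{defi}

Cartan's formula and the identity $K\ip(\be^\la\wedge\be^\la)=0$ give $d\hat\al^\la=\be^\la$ and $\hat\al^\la\wedge d\hat\al^\la=0$.

\begin{defi}
A \emph{Veronese web} on $X^n$ is given by a 1-form $\al^\la=\sum_{j=0}^{n-1}\la^j\al_j$ such that $(\al_j)$ is a coframe and $\al^\la\wedge d\al^\la\equiv0$. The form is taken up to a nonvanishing factor independent of $\la$. The web is \emph{flat} if this factor can be chosen so that all $\al_j$ are closed.
\end{defi}

\section{Heavenly systems of arbitrary type and their reductions}\label{s2}

A \emph{type} $T$ in dimension $N$ consists of distinct points $\la_1,\dots,\la_h\in\R\cup\{\infty\}$ and pairs $(k_i,l_i)$ of nonnegative integers, with $m_i:=k_i+l_i\ge1$ and $\sum m_i=N$. Let $t_i=\la-\la_i$, or $t_i=1/\la$ if $\la_i=\infty$. Put
$$
\nu_i=\min(k_i,l_i),\quad \nu=\sum_i\nu_i,\quad
D=\prod_{\la_i\ne\infty}(\la-\la_i)^{m_i},\quad
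\ep_i=\frac{t_i^{m_i}}{D}\frac{d\la}{dt_i}.
$$
The differentials $f\,d\la/D$ with $f\in\PP_{N-2}$ are exactly the rational differentials with poles of order at most $m_i$ at $\la_i$ and no other poles. The residue theorem thus gives the following fact.
\begin{itemize}
\item[(R)] A polynomial $f\in\PP_{N-2}$ is determined by the jets $\ep_if\bmod t_i^{m_i}$. These jets are subject to exactly one relation: their coefficients of $t_i^{m_i-1}$ add up to zero.
\end{itemize}

Take $\R^N$ with coordinates $q_{ij}$ $(0\le j<k_i)$ and $p_{ij}$ $(0\le j<l_i)$, and let $K_T=\sum p_{ij}\partial_{p_{ij}}$. Given a function $\Theta$, define $N$ further functions by
\begin{equation}\label{gen}
p_{i,m_i-1-j}=\frac{\partial\Theta}{\partial q_{ij}}\quad(j<k_i),\qquad
q_{i,m_i-1-j}=-\frac{\partial\Theta}{\partial p_{ij}}\quad(j<l_i).
\end{equation}
Set $P_i=\sum_{j<m_i}p_{ij}t_i^j$ and $Q_i=\sum_{j<m_i}q_{ij}t_i^j$. The identity $dd\Theta=0$ reads
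\begin{equation}\label{lag}
\sum_i\sum_{j<m_i}dp_{i,m_i-1-j}\wedge dq_{ij}=0 .
\end{equation}
By (R) there is a unique 2-form $\be^\la_\Theta$ of degree at most $N-2$ such that
\begin{equation}\label{beta}
\ep_i\be_\Theta^\la\equiv dP_i\wedge dQ_i\pmod{t_i^{m_i}},\qquad i=1,\dots,h,
\end{equation}
and this form is closed.

\begin{defi}
The \emph{heavenly system of type $T$} is the second order system $\be^\la_\Theta\wedge\be^\la_\Theta\equiv0$.
\end{defi}

\begin{theo}\label{main}
Let $T$ be any type in dimension $N\ge3$.
\begin{enumerate}
\item A regular structure can be written near $x_0$ as $\be_\Theta^\la$, with $\Theta$ solving the heavenly system of type $T$, if and only if $\nu\le b(x_0)+1$. In particular, every Gindikin structure can be written in every type. If all $\nu_i\ge1$, then every solution $\Theta$ gives a regular structure.
\item Let $l_h\ge1$, $u:=p_{h0}>0$ and $S:=\{u=1\}$. Let $\Theta=u\,\theta(q,p/u)$, where $\theta$ is a function on $S$, and put $\al_\theta^\la:=(K_T\ip\be^\la_\Theta)|_S$. Then
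\begin{enumerate}
\item $\mathcal L_{K_T}\be^\la_\Theta=\be^\la_\Theta$, and $\be_\Theta^\la=d(u\al^\la_\theta)$ in the coordinates $(u,q,p/u)$;
\item $\Theta$ solves the heavenly system if and only if $\theta$ solves the \emph{Hirota system of type $T$},
$$\al_\theta^\la\wedge d\al^\la_\theta\equiv0;$$
\item $d\al^\la_\theta=\be^\la_\Theta|_S=(\la-\la_h)\be^\la_\theta$, where $\be_\theta^\la$ has the type $T'$ obtained by lowering $l_h$ by one, and the factor is omitted if $\la_h=\infty$. Hence the Hirota system of type $T$ implies the heavenly system of type $T'$.
\end{enumerate}
\item Let $K$ be a homothety of a regular structure $\be^\la$, and suppose that $\hat\al^\la_{x_0}$ has no zero at any $\la_i$ (this holds for $x_0$ in an open dense set). Let $W\subset T_{x_0}M$ consist of those $v$ for which $v\ip\be^\la$ vanishes to order at least $\nu_i$, and $\hat\al^\la(v)$ to order at least $k_i$, at each $\la_i$. Then $(\be^\la,K)$ can be written near $x_0$ as $(\be_\Theta^\la,K_T)$ with $K_T\Theta=\Theta$ if and only if
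\begin{equation}\label{codim}
\codim W=\sum_i(k_i+\nu_i).
\end{equation}
One can then arrange $p_{i0}(x_0)=1$. Condition (\ref{codim}) holds in each of the following cases:
\begin{enumerate}
\item $k_i\le l_i$ for all $i$, and $\nu\le b(x_0)+1$;
\item $\nu=0$, $l_h\ge1$, and $K$ is nondegenerate at $x_0$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Item 1.} Let $G=\sum\nu_i[\la_i]$. The vectors $v$ for which $v\ip\be^\la$ vanishes on $G$ form the space $H^0(E(-G))\cong\PP_{a-\nu}\oplus\PP_{b-\nu}$. Its codimension equals $2\nu$ if and only if $\nu\le b+1$. If $\be^\la=\be^\la_\Theta$, this space is cut out by the $2\nu$ coordinate differentials $dp_{ij},dq_{ij}$, $j<\nu_i$. This proves necessity.

Conversely, $\ep_i\be^\la$ is closed, simple and nonzero near $t_i=0$. The Darboux theorem with a parameter gives functions $P_i(x,t_i)$, $Q_i(x,t_i)$ with $\ep_i\be^\la=dP_i\wedge dQ_i$. By (R), their Taylor coefficients in $t_i$ satisfy (\ref{lag}). So there is a function $\Theta$ with
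\begin{equation}\label{dTheta}
d\Theta=\sum_i\Big(\sum_{j<k_i}p_{i,m_i-1-j}\,dq_{ij}-\sum_{j<l_i}q_{i,m_i-1-j}\,dp_{ij}\Big).
\end{equation}
We obtain (\ref{gen}) and $\be^\la=\be_\Theta^\la$ as soon as $q_{ij}$ $(j<k_i)$ and $p_{ij}$ $(j<l_i)$ are coordinates. This means that no nonzero $v\in T_{x_0}M$ satisfies
\begin{equation}\label{trans}
dQ_i(v)=O(t_i^{k_i}),\qquad dP_i(v)=O(t_i^{l_i})\qquad\text{for all }i.
\end{equation}

At $x_0$ the pair $(dP_i,dQ_i)$ is a formal frame of $E^*$ at $\la_i$. A solution of (\ref{trans}) is therefore a section of $F=E(-G)$, one of whose components in the frame $t_i^{-\nu_i}(dP_i,dQ_i)$ vanishes to order $r_i=|k_i-l_i|$. If $\nu\le b+1$, then
$$\dim H^0(F)=N-2\nu=\deg F+2=\sum r_i.$$
We are free to replace $P_i$ by $P_i+c_i(t_i)Q_i$ when $l_i>k_i$, and $Q_i$ by $Q_i+c_i(t_i)P_i$ when $k_i>l_i$. By Lemma \ref{lem}, for suitable $c_i$ the only solution is $v=0$.

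The claim about Gindikin structures follows from $\nu\le\lfloor N/2\rfloor$. Finally, let all $\nu_i\ge1$ and $v\ip\be_\Theta^\la\equiv0$. Since $dp_{i0}$ and $dq_{i0}$ are independent, (\ref{beta}) gives $dP_i(v)\equiv dQ_i(v)\equiv0\bmod t_i^{m_i}$. Thus $v=0$.

\emph{Item 2.} Homogeneity and (\ref{gen}) give $K_TP_i=P_i$ and $K_TQ_i=0$. So $\mathcal L_{K_T}\be^\la_\Theta=\be_\Theta^\la$ by uniqueness in (\ref{beta}). The form $K_T\ip\be^\la_\Theta$ annihilates $K_T$ and has weight one, hence equals $u\al_\theta^\la$. This proves (a). Part (b) follows from
$$
\be_\Theta^\la\wedge\be_\Theta^\la=2u\,du\wedge\al_\theta^\la\wedge d\al_\theta^\la+u^2\,d(\al_\theta^\la\wedge d\al_\theta^\la).
$$
On $S$ we have $dP_h=t_h\,dP'$ with $P'=\sum_jp_{h,j+1}t_h^j$. The coefficients of $P'$ and of $Q_h\bmod t_h^{m_h-1}$ satisfy (\ref{gen}) for $\theta$ and $T'$; if $m_h=1$, the point $\la_h$ drops out. Hence $\be^\la_\Theta|_S\,d\la/D$ and $\be_\theta^\la\,d\la/D'$ have the same polar parts, where $D'$ is the polynomial of $T'$. This proves (c). The last computation does not use homogeneity.

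\emph{Item 3.} The assumption holds on an open dense set because $d\hat\al^\la=\be^\la$ has no zeros. The Frobenius theorem with a parameter gives $\ep_i\hat\al^\la=P_i\,dQ_i$, and we normalize so that $P_i(x_0,t_i)=1$ and $Q_i(x_0,t_i)=0$. Then
$$\ep_i\be^\la=dP_i\wedge dQ_i,\qquad KQ_i=0,\qquad KP_i=P_i.$$
The space $W$ is defined by
\begin{equation}\label{W}
dQ_i(v)=O(t_i^{k_i}),\qquad dP_i(v)=O(t_i^{\nu_i}).
\end{equation}
The same description holds for any presentation $(\be^\la_\Theta,K_T)$ with $K_T\Theta=\Theta$. There it consists of $\sum(k_i+\nu_i)$ coordinate differentials, so (\ref{codim}) is necessary.

Assume (\ref{codim}). Let $F\subset E$ be the sheaf of local sections satisfying (\ref{W}), and let $r_i=l_i-\nu_i$. Then $H^0(F)=W$ has dimension $\deg F+2=\sum r_i$. If $r_i>0$, then $k_i=\nu_i$, and $t_i^{-\nu_i}(dP_i,dQ_i)$ is a formal frame of $F^*$. The substitution
$$
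Q_i\mapsto Q_i-\tfrac12c_i(t_i)Q_i^2,\qquad P_i\mapsto \frac{P_i}{1-c_i(t_i)Q_i}
$$
preserves $P_i\,dQ_i$. At $x_0$ it fixes $dQ_i$ and replaces $dP_i$ by $dP_i+c_i\,dQ_i$. By Lemma \ref{lem} we can again arrange that (\ref{trans}) forces $v=0$.

In the resulting coordinates $K=K_T$. Formula (\ref{dTheta}) gives $\mathcal L_Kd\Theta=d\Theta$, so $K\Theta=\Theta$ after adding a constant to $\Theta$.

In case (a) we have $W=H^0(E(-G))$, which has codimension $2\nu$. In case (b) the map $v\mapsto\hat\al^\la(v)$ is onto $\PP_{N-2}$ and $\sum k_i\le N-1$, so the vanishing conditions are independent.
\end{proof}

\begin{exa}\label{three}
The systems of \cite[Theorems 4.1, 4.2, 4.5]{PS} correspond to three types with $N=5$.

\emph{General heavenly system.} Take finite points with pairs $(1,0),\dots,(1,0),(0,1)$ and call the coordinates $x^i$. Then $\be^\la_\Theta=D\sum_i d\Theta_i\wedge dx^i/(\la-\la_i)$, which is the form of \cite{PS} with $f=-\Theta$. For any $N=n+1$ one finds
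$$
\al^\la_\theta=\prod_{i\le n}(\la-\la_i)\sum_{i\le n}\frac{(\la_i-\la_N)\theta_i\,dx^i}{\la-\la_i},
$$
and the Hirota system is the usual one:
\begin{equation}\label{hir}
\sum_{\mathrm{cyclic}\ (i,j,k)}(\la_i-\la_N)(\la_j-\la_k)\,\theta_i\theta_{jk}=0.
\end{equation}

\emph{I heavenly system.} Take $(1,1)$ at $\infty$ and $(1,2)$ at $0$:
$$
P_1=s+\Theta_r/\la,\quad Q_1=r-\Theta_s/\la,\quad
P_2=u+\la w+\la^2\Theta_z,\quad Q_2=z-\la\Theta_w-\la^2\Theta_u .
$$

\emph{II heavenly system.} Take $(2,3)$ at $0$:
$$
P_1=u+\la w+\la^2y-\la^3\Theta_x+\la^4\Theta_z,\qquad
Q_1=z-\la x-\la^2\Theta_y-\la^3\Theta_w-\la^4\Theta_u .
$$
In the last two cases all $\nu_i\ge1$ and $\nu=2$. By Item 1, every solution gives a Gindikin structure, with no genericity assumption.
\end{exa}

\begin{rema}
If all $\la_i$ are finite, the heavenly system is equivalent to $\be_{N-2}\wedge\be_{N-2}=0$ (compare \cite[Section 4]{PS22}). To see this, let $\omega$ be the symplectic form on $\bigoplus_i(\R[t_i]/t_i^{m_i})^2$ given by the left side of (\ref{lag}). Let $L$ be a tangent space of the Lagrangian graph (\ref{gen}). Taking residues gives $\be_{N-2}=\omega(\la\,\cdot,\cdot)|_L$ and $\be^\mu=D(\mu)\,\omega((\mu-\la)^{-1}\cdot,\cdot)|_L$ whenever $D(\mu)\neq0$. Hence $\ker\be^\mu=(\mu-\la)\ker\be_{N-2}$, and the two ranks agree.

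For example, take a single pair $(k,l)$ at $0$ with $k,l\ge1$. Put $x_j=-q_{1,k-1-j}$, $y_j=p_{1,l-1-j}$, $x=x_0$ and $y=y_0$, and let ${}^+$ raise the index of a coordinate by one. Then $\be_{N-2}=dx\wedge dy+\sum_\xi d\Theta_\xi\wedge d\xi^+$, and the system is
$$
\Theta_{\xi\eta^+}-\Theta_{\xi^+\eta}+\Theta_{x\xi}\Theta_{y\eta}-\Theta_{y\xi}\Theta_{x\eta}=0,
$$
where $\xi,\eta$ run over the coordinates that have a successor. For $k=l$ this is the hierarchy of \cite{T,DM00}.
\end{rema}

\section{Classification of homotheties and uniqueness of the Hirota system}\label{s3}

Let $\al^\la$ define a Veronese web on $X^n$. Put $m=n-1$, let $e_0,\dots,e_m$ be the frame dual to $\al_0,\dots,\al_m$, and set
$$
\tau^\la=\sum_j\tau_j\la^j:=d\al^\la(e_0,e_m).
$$
For $k\ge0$ write the points of $\PP_k$ as $u^\la=u_0+\dots+\la^ku_k$. On $X\times\PP_k$ consider
\begin{equation}\label{cone}
\be^\la=d(u^\la\al^\la),\qquad K=\sum_ju_j\partial_{u_j}.
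\end{equation}
For $k=0$ and $u=u_0\ne0$ we call this pair the \emph{cone} over the web. Rescaling $\al^\la$ gives an isomorphic pair.

\begin{theo}\label{class}
\begin{enumerate}
\item Formula (\ref{cone}) defines a regular structure with a homothety. Conversely, every regular structure with a homothety has this form near each point of an open dense set, and the web is determined by $(\be^\la,K)$. This set contains all points where $K$ is nondegenerate, and near them the pair is a cone.
\item Write $u^\la\tau^\la=\sum c_j\la^j$. The index of (\ref{cone}) equals $m$ if $k\ge m$. If $k<m$, it equals
$$
k+\rank\,(c_{k+i+j-1}),\qquad 1\le i\le\lfloor\tfrac{m-k}2\rfloor,\quad 1\le j\le\lceil\tfrac{m-k}2\rceil .
$$
In particular, the index of the cone is the rank of the $\lfloor m/2\rfloor\times\lceil m/2\rceil$ Hankel matrix $H=(\tau_{i+j-1})$. The cone is a Gindikin structure exactly where $H$ has full rank.
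\item For $n\ge3$, the web is flat if and only if $H\equiv0$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Item 1.} Put $\rho^\la=-e_0\ip d\al^\la$. Since $\al^\la(e_0)=1$, integrability gives $d\al^\la=\rho^\la\wedge\al^\la$. Hence
\begin{equation}\label{fac}
\be^\la=(du^\la+u^\la\rho^\la)\wedge\al^\la .
\end{equation}
This form is closed and simple, and its degree is $m+k=\dim(X\times\PP_k)-2$. If $v\ip\be^\la\equiv0$, then $\al^\la(v)\equiv0$ and then $du^\la(v)\equiv0$, so $v=0$. Clearly $K$ is a homothety.

For the converse, work on the open dense set where $K\ne0$ and the coefficients of $\hat\al^\la$ have locally constant rank. Write $K=(K_1,K_2)$ according to (\ref{split}), so that $\hat\al^\la(v_1,v_2)=K_1v_2-K_2v_1$. Let $f\in\PP_k$ be the greatest common divisor of $K_1$ and $K_2$ as binary forms, and put $m=N-2-k$.

The kernel of $v\mapsto\hat\al^\la(v)$ is $\PP_k\cdot(K_1/f,K_2/f)$. By counting dimensions, its image is $f\PP_m$. So $k$ is locally constant, and $k=0$ exactly when $K$ is nondegenerate. The image varies smoothly and determines the line $\R f$ by linear conditions. Thus $\hat\al^\la=f\tilde\al^\la$ with $f$ and $\tilde\al^\la$ smooth, where $\tilde\al^\la$ has $m+1$ independent coefficients and $\tilde\al^\la\wedge d\tilde\al^\la=0$.

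The distribution $V=\bigcap_\la\ker\tilde\al^\la$ is integrable of rank $k+1$. Let $\pi:M\to X$ be its local leaf space, and let $\al^\la$ be the pull-back of $\tilde\al^\la$ by a section of $\pi$. Each foliation $\ker\tilde\al^\la$ contains $V$ and so descends to $X$. Hence $\al^\la$ defines a Veronese web that depends only on $(\be^\la,K)$, and $\tilde\al^\la$ is proportional to $\pi^*\al^\la$. The ratio is rational in $\la$ and has no zeros or poles in $\mathbb{CP}^1$, so it is independent of $\la$. Therefore $\hat\al^\la=u^\la\pi^*\al^\la$ for some $u^\la:M\to\PP_k$.

For $v\in V$ we now have $v\ip\be^\la=du^\la(v)\,\pi^*\al^\la$. Regularity shows that $(\pi,u^\la)$ is a local diffeomorphism. Taking $v=K\in V$ gives $Ku^\la=u^\la$.

\emph{Item 2.} Let $\eta^\la$ be a polynomial covector with $\eta^\la\wedge\be^\la\equiv0$. By (\ref{fac}),
$$\eta^\la=A\,(du^\la+u^\la\rho^\la)+B\,\al^\la,$$
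where $A=\eta^\la(\partial_{u_0})$ and $B=\eta^\la(e_0)$ are polynomials. The leading coefficient of $\eta^\la$ divides $\be_{m+k}$, and $\be_{m+k}(\partial_{u_k},e_m)=1$. So this coefficient cannot vanish on both $\partial_{u_k}$ and $e_m$. It follows that $\deg\eta^\la\le r$ if and only if
$$
\la^kA\in\PP_r\qquad\text{and}\qquad \la^mB-Au^\la\tau^\la\in\PP_r .
$$
For $r<m$ the second condition determines $B$ from $A$. It also requires the coefficients of $\la^{r+1},\dots,\la^{m-1}$ in $Au^\la\tau^\la$ to vanish.

If $k\ge m$, there is no nonzero solution with $r<m$, while $\al^\la$ is a solution with $r=m$. So $b=m$ by (\ref{div}).

If $k<m$, take $r=\lceil(m+k)/2\rceil-1$. After reversing the order of the columns, the linear conditions on $A\in\PP_{r-k}$ have the matrix $(c_{k+i+j-1})$. The solution space thus has dimension $r-k+1-\rank(c_{k+i+j-1})$. Since $a\ge r+1\ge b$, formula (\ref{div}) shows that the same dimension is $r-b+1$.

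\emph{Item 3.} By Item 2, the rank of $H$ is unchanged by rescaling $\al^\la$, so it vanishes for a flat web. Suppose $H\equiv0$, that is, $\tau_1=\dots=\tau_{m-1}=0$. The criterion above, with $k=r=0$, $u=A=1$ and $B=\tau_m$, shows that $\rho:=\rho^\la+\tau_m\al^\la$ is independent of $\la$. From $d\al^\la=\rho\wedge\al^\la$ we get $d\rho\wedge\al_j=0$ for all $j$. As $n\ge3$, this gives $\rho=d\varphi$, and $e^{-\varphi}\al^\la$ is closed.
\end{proof}

The last step is a flatness criterion of the kind studied by Turiel \cite{Tu}.

\begin{coro}\label{uniq}
Let $T$ be a type in dimension $n+1$ with $l_h\ge1$.
\begin{enumerate}
\item If $\nu=0$, every Veronese web on $X^n$ is given locally by a solution of the Hirota system of type $T$.
\item If $k_i\le l_i$ for all $i$, a web is so given near $x_0$ if and only if $\rank H(x_0)\ge\nu-1$.
\end{enumerate}
In particular, the I and II Hirota systems of \cite{PS} describe the same 4D webs, namely those with $(\tau_1,\tau_2)\ne(0,0)$. Neither describes the flat web.
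\end{coro}

\begin{proof}
For sufficiency apply Theorem \ref{main}(3) to the cone. For necessity, note that the cone over $\al^\la_\theta$ is $\be_\Theta^\la$, and use Theorems \ref{main}(1) and \ref{class}(2).
\end{proof}

\begin{exa}\label{rat}
On the space of pairs $(U,V)\in\PP_a\oplus\PP_b$, $a\ge b$, the form $dU\wedge dV$ is regular of index $b$. Half the Euler field is a homothety, and it is nondegenerate at coprime pairs. The quotient is the web $\mathcal R_{a,b}$ defined by $U\,dV-V\,dU$ on the $(a+b+1)$-dimensional space of rational functions $U/V$; see \cite{P}. It has $\rank H=b$, so all possible ranks occur.
\end{exa}

\begin{rema}
The case $k>0$ does occur for Gindikin structures. Take
$$\be^\la=d(u+\la w+\la^2y)\wedge d(z-\la x),\qquad K=u\partial_u+w\partial_w+y\partial_y.$$
A $K$-invariant first integral of $\ker\be^{\la_i}$ is a function of $z-\la_ix$. No four such functions are independent, so $K$ is not $\partial/\partial x^5$ in any adapted coordinates. Theorem 6.4 and Corollary 6.5 of \cite{PS} therefore require the additional hypothesis that $K$ is nondegenerate.
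\end{rema}

\section{Multiple twisting and jets of SDVE metrics}\label{s4}

Let $\be^\la=d(u\al^\la)$ be the cone over a web on $X^n$, $n\ge3$. Choose distinct $\la_1,\dots,\la_{n-3}\in\R$ and first integrals $\psi_i$ of $\al^{\la_i}$ with $d\psi_i\ne0$. Put
$$S_i=\{u\al^{\la_i}=d\psi_i\}.$$
Equivalently, $S_i$ is any hypersurface transverse to $K$ on which $\be^{\la_i}$ restricts to zero. If the $S_i$ meet transversally, then $Y=\bigcap S_i$ is 4-dimensional, and
$$
\be_Y^\la:=\be^\la|_Y\Big/\prod_i(\la-\la_i)
$$
is closed, simple and of degree at most two.

\begin{defi}
If $\be_Y^\la$ is a Gindikin structure, we call it a \emph{twist} of the web.
\end{defi}

The freedom $\psi_i\mapsto\Phi_i(\psi_i)$ amounts to $n-3$ functions of one variable. For $n=4$ this is the twisting of \cite[Section 5]{PS}.

\begin{theo}\label{jets}
\begin{enumerate}
\item For any $\la_1,\dots,\la_{n-3}$, a web has a twist through a point over $x_0$ if and only if $H(x_0)\ne0$.
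\item Let $r\ge1$. In suitable coordinates, the $r$-jet at any point of any 4D Gindikin structure is the $r$-jet of a twist of a web $\mathcal R_{a,b}$ of dimension $(r+3)^2+3$. The same holds for SDVE metrics of neutral signature. The twisted metric can be taken to have algebraic coefficients.
\item For every $n$ there is a finite jet of a 4D Gindikin structure which is not, in any coordinates, the jet of a twist of a web of dimension at most $n$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Item 1.} If $H(x_0)=0$, the cone has index $0$ there. Then $\be_Y^\la$ is zero or divisible by a covector independent of $\la$, so it is not a Gindikin structure.

If $H(x_0)\ne0$, apply Theorem \ref{main}(3a) with the pair $(0,1)$ at each $\la_i$ and $(2,2)$ at one further point. Take $S_i=\{p_{i0}=1\}$. Repeating the computation of Theorem \ref{main}(2c) shows that $\be_Y^\la$ has type $(2,2)$. It is a Gindikin structure by Theorem \ref{main}(1).

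\emph{Item 2.} We first normalize the given structure. Choose Darboux coordinates $P,Q$ near $\la=0$. After a $\la$-dependent unimodular affine change we have $P=Q=0$, $dP=\ga^\la$ and $dQ=\de^\la$ at the given point. Write $P=w+\la y+\cdots$ and $Q=z-\la x+\cdots$. Then $\mathbf x=(x,y,z,w)$ are coordinates, and the higher Taylor coefficients vanish to second order. As in the proof of Theorem \ref{main}, the structure is $\be^\la_{\Theta^\circ}$ of type $(2,2)$, where $\Theta^\circ=O(|\mathbf x|^3)$ solves
\begin{equation}\label{II}
\square\Theta+\Theta_{xx}\Theta_{yy}-\Theta_{xy}^2=0,\qquad\square=\partial_x\partial_w+\partial_y\partial_z .
\end{equation}
The coefficients of $\be_\Theta^\la$ and of its metric are affine in the second derivatives of $\Theta$. So it suffices to match the $(r+2)$-jet of $\Theta^\circ$.

Next we construct the twists. Let $c=(r+3)^2$. Choose real numbers $\ka_i$ and distinct nonzero $\mu_i=1/\la_i$ for $i=1,\dots,c$. On $\R^{4+c}$, with coordinates $(\mathbf x,s_1,\dots,s_c)$, put
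$$
P=w+\la y+\sum_i\frac{\ka_is_i\la^2}{1-\mu_i\la},\qquad
Q=z-\la x+\sum_i\frac{s_i\la^2}{1-\mu_i\la},
$$
and $\be^\la=\prod_i(\la-\la_i)\,dP\wedge dQ$. The function $P-\ka_iQ$ has no pole at $\la_i$. Hence $\be^\la$ is a polynomial of degree at most $c+2$, and $\be^{\la_i}$ is a multiple of $d\sigma_i\wedge ds_i$, where
$$
\sigma_i:=\mu_i(P-\ka_iQ)|_{\la=\la_i}=\xi_i+\sum_{j\ne i}\frac{\ka_j-\ka_i}{\mu_i-\mu_j}\,s_j,\qquad
\xi_i:=y+\mu_iw+\ka_i(x-\mu_iz).
$$
If $v\ip\be^\la\equiv0$, then $dP(v)\equiv dQ(v)\equiv0$ and so $v=0$. Thus $\be^\la$ is regular with constant coefficients. By (\ref{split}) it equals $dU\wedge dV$ in affine coordinates with an arbitrary centre. For a generic centre, the homothety $K$ of Example \ref{rat} is nondegenerate at our origin and satisfies $ds_i(K)\ne0$ there for all $i$. Near the origin we therefore have the cone over $\mathcal R_{a,b}$, with $a+b+1=c+3$.

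Let $F_i(\sigma)=O(\sigma^2)$ be polynomials, and let $S_i=\{s_i=F_i(\sigma_i)\}$. Then $\be^{\la_i}|_{S_i}=0$, and the conormal of $S_i$ at the origin is $ds_i$. So the $S_i$ are transverse to $K$ and to each other, and $\mathbf x$ gives coordinates on $Y$. The form $\be^\la_Y=dP\wedge dQ|_Y$ has no $\la^3$ term, which is relation (\ref{lag}) for type $(2,2)$. By (\ref{dTheta}), $\be_Y^\la=\be_\Theta^\la$, where $\Theta(0)=0$ and
\begin{equation}\label{waves}
d\Theta=-\sum_is_i\,d\xi_i,\qquad
s_i=F_i\Big(\xi_i+\sum_{j\ne i}\frac{\ka_j-\ka_i}{\mu_i-\mu_j}\,s_j\Big).
\end{equation}
By Theorem \ref{main}(1) this is a Gindikin structure, hence a twist. The function $\Theta=O(|\mathbf x|^3)$ solves (\ref{II}), and its derivatives are algebraic.

It remains to choose the parameters. The space $\mathcal H_\ell$ of homogeneous polynomials of degree $\ell$ killed by $\square$ has dimension $(\ell+1)^2$. It contains $(y+\mu w+\ka(x-\mu z))^\ell$. The coefficients of $\ka^i\mu^j$, $0\le i,j\le\ell$, in this power are nonzero and involve disjoint sets of monomials. So these powers span $\mathcal H_\ell$. For generic $(\ka_i,\mu_i)$, the polynomials $\xi_1^\ell,\dots,\xi_c^\ell$ therefore span $\mathcal H_\ell$ for every $\ell\le r+2$.

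Suppose that $\Theta-\Theta^\circ=O(|\mathbf x|^\ell)$ with $3\le\ell\le r+2$. For $\ell=3$ this holds with $F_i=0$. The quadratic terms of (\ref{II}) for $\Theta$ and $\Theta^\circ$ differ by $O(|\mathbf x|^{\ell-1})$. Hence the degree $\ell$ part of $\Theta-\Theta^\circ$ lies in $\mathcal H_\ell$, and we write it as $\sum C_i\xi_i^\ell/\ell$.

Add $C_i\sigma^{\ell-1}$ to $F_i$. Since $F_i'(0)=0$ and $\sigma_i=\xi_i+O(|\mathbf x|^2)$, this changes $s_i$ by $C_i\xi_i^{\ell-1}+O(|\mathbf x|^\ell)$. By (\ref{waves}), the new function satisfies $\Theta-\Theta^\circ=O(|\mathbf x|^{\ell+1})$. Induction on $\ell$ proves Item 2.

\emph{Item 3.} In the induction above, the degree $\ell$ part of $\Theta$ can be changed by any element of $\mathcal H_\ell$ without changing the lower parts. So the $(r+2)$-jets of solutions of (\ref{II}) with $\Theta=O(|\mathbf x|^3)$ project linearly onto $\bigoplus_{\ell=3}^{r+2}\mathcal H_\ell$. This space has dimension greater than $r^3/3$. We show that, for fixed $n$, the jets that come from twists depend on only $O(r^2)$ parameters.

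By Corollary \ref{uniq}(1), write the web as in Example \ref{three}, with the twisting values as $\la_1,\dots,\la_{n-3}$. Reparametrize so that $x^i=\psi_i$ for $i\le n-3$. Then $S_i$ has the equation $u\theta_i=\mathrm{const}$, with a constant that is rational in the $\la_j$.

Since $\theta_1\neq0$, equations (\ref{hir}) express each $\theta_{jk}$, $1<j<k$, rationally through $\theta_{1j}$, $\theta_{1k}$ and first derivatives. Use induction on the order of a derivative and on the number of differentiations other than $\partial_1$. It shows that the $(r+2)$-jet of $\theta$ is a rational function of the $\la_j$ and of the $O(r^2)$ numbers $\partial_1^{i}\partial_j^{i'}\theta$ with $i+i'\le r+2$. Four of the centred functions $x^i,u$ serve as coordinates on $Y$, which leaves finitely many choices. For each choice, the $r$-jet of $\be_Y^\la$ is rational in these data and the value of $u$.

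Now suppose that a diffeomorphism carries the $r$-jet of $\be^\la_\Theta$ to that of $\be_Y^\la$. Transport the functions $P,Q$ of $\Theta$ to $Y$. Modulo $\la^4$ and terms of order $r+1$, we have
$$dP\wedge\be_Y^\la\equiv dQ\wedge\be_Y^\la\equiv0.$$
Number the coordinates of $Y$ so that $\be^0_Y(\partial_1,\partial_2)\ne0$. These congruences express the $\partial_3$ and $\partial_4$ derivatives of $P,Q$ through their $\partial_1$ and $\partial_2$ derivatives. So the $(r+1)$-jets of the eight coefficients of $P$ and $Q$ are determined rationally by their restrictions to a 2-plane. This adds $O(r^2)$ parameters. By (\ref{gen}), these jets determine the $(r+2)$-jet of $\Theta$, again rationally.

The jets in question thus lie in finitely many images of rational maps of $O(r^2)$ variables. For large $r$ such a set cannot project onto a space of dimension greater than $r^3/3$.
\end{proof}

\begin{rema}
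With one term, (\ref{waves}) is a $pp$-wave. In general it is a nonlinear superposition of $pp$-waves, close to the perturbiner of \cite{RS} and to the construction of \cite{G84}. We claim no novelty for this ansatz itself. What the proof needs is that these solutions are twists and that they exhaust all jets.
\end{rema}

\section{Concluding remarks}\label{s5}

\begin{itemize}
\item Let $n(r)$ be the least $n$ such that twists of webs of dimension at most $n$ realize all $r$-jets. The count in the last proof involves $O(nr^2)$ parameters, so $n(r)$ grows at least linearly in $r$. Theorem \ref{jets}(2) bounds it quadratically. We do not know the exact order.
\item Corollary \ref{uniq} identifies the webs described by different Hirota systems. Passing from one system to another requires first integrals of the web, and we give no closed formula for this passage.
\item The question in \cite[Section 7]{PS} of a $\la$-independent description of 5D Gindikin structures is not treated here.
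\end{itemize}

\appendix
\section{Appendix: A transversality lemma for bundles of rank two}

\begin{lemm}\label{lem}
Let $F$ be a rank two bundle on $\mathbb P^1$, defined over $\R$. Let $(\varphi_i,\chi_i)$ be formal frames of $F^*$ at distinct real points $\la_i$, and let $r_i\ge0$ be integers with $\dim H^0(F)=\deg F+2=\sum r_i$. Then there are real polynomials $c_i(t_i)$ such that no nonzero $v\in H^0(F)$ satisfies $(\varphi_i+c_i\chi_i)(v)=O(t_i^{r_i})$ for all $i$.
\end{lemm}

\begin{proof}
For jets $\omega_i=f_i\varphi_i+g_i\chi_i\bmod t_i^{r_i}$, consider the linear map $v\mapsto(\omega_i(v)\bmod t_i^{r_i})_i$. Its source and target have the same dimension. Its determinant $\Delta$ is a polynomial in the coefficients of the $f_i$ and $g_i$.

The hypothesis implies $F=\OO(a)\oplus\OO(b)$ with $a,b\ge-1$. Choose an affine coordinate in which all $\la_i$ are finite, and take $\omega_i(v_1,v_2)=v_1+\la^{a+1}v_2$ for all $i$. This polynomial has degree at most $a+b+1<\sum r_i$. If it vanishes to order $r_i$ at each $\la_i$, then it is zero, and so $v_1=v_2=0$.

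Hence $\Delta\not\equiv0$, and $\Delta\ne0$ for some choice in which all $f_i$ are invertible. Dividing $\omega_i$ by $f_i$ does not change the kernel, so we may take $c_i=g_i/f_i\bmod t_i^{r_i}$.
\end{proof}

\end{document}
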